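\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tD}{\widetilde D}
\newcommand{\hg}{\widehat g}

\begin{document}

\title[A short proof of bottom spectrum rigidity]
{Scalar Curvature and Bottom Spectrum Rigidity: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rigidity theorem of Wang and Zhu: under their
topological hypotheses, $\Sc_g\geq -n(n-1)$ and $\lambda_1(\tM,g)=(n-1)^2/4$
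force a closed manifold $(M,g)$ to be hyperbolic. The proof consists of one
integration by parts, Rellich's theorem on one bounded domain, and the first
derivative test for the norm of the Weyl tensor. It uses no Kato inequality,
no quantitative unique continuation, and no earlier rigidity theorem.
\end{abstract}
\maketitle

\section{Introduction}

All manifolds in this paper are connected and of dimension $n\geq2$, and
$\Delta=\operatorname{div}\nabla$. On a complete Riemannian manifold
$(X^n,g)$, the spectrum of $-\Delta$ begins at
\[
    \lambda_1(X,g)=\inf_{0\neq\varphi\in C_c^\infty(X)}
    \frac{\int_X|\nabla\varphi|^2}{\int_X\varphi^2}.
\]
For $\mathbb H^n$ this number is $(n-1)^2/4$. Cheng \cite{Cheng} showed that
no larger value is possible when $\Ric_g\geq-(n-1)g$, and Li and J.~P.~Wang
\cite{LiWang} studied the manifolds that attain it. By a theorem of X.~Wang
\cite{XWang}, the only such manifold that is the universal cover of a closed
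manifold is $\mathbb H^n$.

If only the scalar curvature is bounded below, a topological hypothesis is
needed. Estimates of this kind were obtained by Ono \cite{Ono} and Davaux
\cite{Davaux} for spin manifolds, and by Munteanu and J.~P.~Wang \cite{MW} in
dimension three. Jinmin Wang and Bo Zhu proved the sharp estimate by higher
index theory in \cite{WZ24}, and later settled its equality case as follows.
We write $g$ also for the lifted metric on the universal cover $\tM$.

\begin{theorem}[Wang--Zhu, see {\cite[Theorem~1.2]{WZ26}}]\label{thm:rigidity}
Suppose that a closed Riemannian manifold $(M^n,g)$, with $\Gamma=\pi_1(M)$,
has the following properties:
\begin{itemize}
\item $M$ is rationally essential, that is, $M$ is oriented and $[M]$ has
nonzero image in $H_n(B\Gamma;\mathbb Q)$;
\item $\tM$ is spin and the Strong Novikov Conjecture holds for $\Gamma$;
\item $\Sc_g\geq-n(n-1)$ and $\lambda_1(\tM,g)=(n-1)^2/4$.
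\end{itemize}
Then $g$ has constant sectional curvature $-1$.
\end{theorem}

The purpose of this paper is to give a simpler proof. As in \cite{WZ26}, the
topological hypotheses serve only to place zero in the spectrum of the Dirac
operator $\tD$ of $\tM$. We therefore prove the following statement.

\begin{theorem}\label{thm:analytic}
Let $(M^n,g)$ be a closed Riemannian manifold such that $\tM$ is spin and zero
belongs to the $L^2$-spectrum of $\tD$. If
\[
    \Sc_g\geq-n(n-1)
    \qquad\text{and}\qquad
    \lambda_1(\tM,g)\geq\frac{(n-1)^2}{4},
\]
then $g$ has constant sectional curvature $-1$.
\end{theorem}

Since the hypothesis on $\lambda_1$ is an inequality, the sharp bound
$\lambda_1(\tM,g)\leq(n-1)^2/4$ of \cite{WZ24} is a consequence of the proof
and not an input to it. For $n\geq3$ and $M$ spin or virtually spin,
Theorem~\ref{thm:analytic} was proved by Bei and Cecchini, independently of
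\cite{WZ26} (see \cite[Theorem~B]{BC}).

\subsection*{Difficulties and comparison with earlier proofs}

Both earlier proofs bring in $\lambda_1$ by using the length $|\psi|$ of an
almost harmonic spinor as a test function. This requires a refined Kato
inequality, and it leaves two defects, one in the Kato inequality and one in
the Rayleigh quotient. Both involve $\nabla|\psi|$, and both must be carried to
a limit on a noncompact manifold. Wang and Zhu do this with a quantitative
unique continuation theorem and a selection of deck transformations subject to
five conditions. They then derive the Einstein equation by a Clifford algebra
computation and apply X.~Wang's theorem, which rests on the Kaimanovich
entropy. Bei and Cecchini interpret the Kato defect conformally and compare
$|\psi|$ with a positive eigenfunction. They finish with the rigidity theory of
harmonic functions that realize the sharp gradient estimate
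\cite{LiWang,XWang,LedWang}. In both proofs, $\Sc_g\equiv-n(n-1)$ has to be
established beforehand by a separate argument.

Two observations shorten this considerably.
\begin{enumerate}
\item If a positive eigenfunction is built into the spinor connection from the
start, then the Kato and Rayleigh inequalities are replaced by one exact
identity (Proposition~\ref{prop:identity}). It says that almost harmonic
spinors are almost parallel for a fixed \emph{linear} connection. A weak limit
on one bounded domain is then enough. The limit is parallel, so it has no
zeros, and $\Sc_g\equiv-n(n-1)$ follows at the same time.
\item The resulting Ricci-flat conformal metric has a parallel vector field,
along which the norm of the Weyl tensor of $g$ strictly increases wherever it
is nonzero. Since $M$ is compact, the Weyl tensor vanishes. This gives constant
curvature directly, without the Einstein equation for $g$ and without a
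splitting or rigidity theorem.
\end{enumerate}

The remaining ideas are borrowed. Recentering by deck transformations is used
in both \cite{WZ26} and \cite{BC}. The use of a positive eigenfunction $u$, and
of a parallel spinor for $u^{4/(n-1)}g$, is due in this problem to Bei and
Cecchini, whose proof is the closest to the one given here. Changing the metric
by an eigenfunction in a Dirac estimate goes back to Hijazi \cite{Hijazi}. The
connection in (1) comes from the Kato equality equation of
\cite[Section~3.2]{WZ26} on replacing the length of the spinor by $u$, and the
identity is a spinorial analogue of the classical ground state transform.
Observation (2) is a pointwise version of the familiar argument that
$dt^2+e^{2t}g_0$ has bounded curvature only if $g_0$ is flat (see, for example,
\cite[Section~6]{JinZhu}).

\subsection*{Organization of the paper}
Section~\ref{sec:ingredients} lists the standard facts that we quote and proves
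the integral identity. In Section~\ref{sec:proof} we construct the parallel
spinor and deduce the two theorems.

\section{The ingredients}\label{sec:ingredients}

Clifford multiplication $c(X)$ is skew-adjoint, with $c(X)^2=-|X|^2$, and
$\tD=\sum_ic(e_i)\nabla_{e_i}$ in a local orthonormal frame $\{e_i\}$.

The first ingredient is the index-theoretic fact from which \cite{WZ26} also
starts. It holds for every metric on $M$ and involves neither curvature nor
$\lambda_1$.

\begin{proposition}[see {\cite[Section~3]{Rosenberg} and
\cite[Proposition~2.5 and Section~4]{WZ24}}]\label{prop:zero}
If $M$ is closed and rationally essential, $\tM$ is spin, and $\pi_1(M)$
satisfies the Strong Novikov Conjecture, then the $L^2$-spectrum of $\tD$
contains zero.
\end{proposition}

We recall the reason. For spin $M$, the Chern character of the Dirac class in
$K_n(B\Gamma)$ has the image of $[M]$ as its top component, so this class is
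rationally nonzero. The Strong Novikov Conjecture then makes the higher index
in $K_n(C_r^*\Gamma)$ nonzero, whereas a spectral gap at zero would make it
vanish. If only $\tM$ is spin, the index is formed with the two-fold extension
of $\Gamma$ that acts on spinors (see
\cite[Section~3.B and Theorem~3.5]{Rosenberg}). In that case we quote the
proposition with its hypotheses understood exactly as in \cite{WZ24,WZ26}.

\medskip

The second ingredient is the only place where the assumption on $\lambda_1$ is
used. Fix a point $o\in\tM$.

\begin{proposition}\label{prop:f}
Let $M$ be closed, with $\lambda_1(\tM,g)\geq(n-1)^2/4$. Then the equation
\begin{equation}\label{eq:f}
    \Delta f=-\frac{n-1}{2}\bigl(1+|\nabla f|^2\bigr)
\end{equation}
has a smooth solution $f$ on $\tM$. For every $k$, the solutions
$f_\gamma=f\circ\gamma-f(\gamma o)$ are bounded in $C^k$ on each compact set,
uniformly in $\gamma\in\Gamma$. In particular, $\sup_{\tM}|\nabla f|<\infty$.
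\end{proposition}

\begin{proof}
Since $\lambda_1>0$, the cover $\tM$ is noncompact. On a complete noncompact
manifold, $\Delta u+\lambda u=0$ has a positive solution for every
$\lambda\leq\lambda_1$ (see \cite[Theorem~1]{FCS}). Take $\lambda=(n-1)^2/4$.
Then $f=\frac{2}{n-1}\log u$ solves \eqref{eq:f}.

The positive functions $u_\gamma=(u\circ\gamma)/u(\gamma o)$ solve the same
linear equation as $u$ and equal $1$ at $o$. On each compact set, the Harnack
inequality bounds them above and away from zero, and interior estimates bound
all their derivatives, independently of $\gamma$ (see
\cite[Chapters~6 and~8]{GT}). This gives the bounds on
$f_\gamma=\frac2{n-1}\log u_\gamma$. For the last assertion, use a compact set
whose translates cover $\tM$.
\end{proof}

The third ingredient is the key identity. For a smooth real function $f$,
define a linear connection on the spinor bundle by
\begin{equation}\label{eq:connection}
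    \nabla^f_X\psi
    =\nabla_X\psi-\frac12c(X)c(\nabla f)\psi-\frac n2X(f)\psi ,
\end{equation}
and put
\[
    s=\frac{\Sc_g+n(n-1)}{4}.
\]

\begin{proposition}\label{prop:identity}
If $f$ solves \eqref{eq:f}, then every compactly supported smooth spinor $\psi$
on $\tM$ satisfies
\begin{equation}\label{eq:identity}
    \int_{\tM}\Bigl(|\nabla^f\psi|^2+s|\psi|^2\Bigr)
    =\int_{\tM}\Bigl(|\tD\psi|^2
    +\re\langle\tD\psi,c(\nabla f)\psi\rangle\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Write $V=\nabla f$ and $\nabla^f_{e_i}\psi=\nabla_{e_i}\psi-A_i$, where
$A_i=\frac12c(e_i)c(V)\psi+\frac n2\langle V,e_i\rangle\psi$. Then
\begin{align*}
    \sum_i|A_i|^2
    &=\Bigl(\frac n4-\frac n2+\frac{n^2}4\Bigr)|V|^2|\psi|^2
     =\frac{n(n-1)}4|V|^2|\psi|^2,\\
    -2\sum_i\re\langle\nabla_{e_i}\psi,A_i\rangle
    &=\re\langle\tD\psi,c(V)\psi\rangle-\frac n2V\bigl(|\psi|^2\bigr).
\end{align*}
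Integrating the last term by parts, we obtain
\[
    \int|\nabla^f\psi|^2
    =\int|\nabla\psi|^2+\int\re\langle\tD\psi,c(V)\psi\rangle
    +\frac n2\int\Bigl(\Delta f+\frac{n-1}2|V|^2\Bigr)|\psi|^2 .
\]
By \eqref{eq:f}, the third term on the right equals
$-\frac{n(n-1)}4\int|\psi|^2$. By the Lichnerowicz formula
$\tD^2=\nabla^*\nabla+\Sc_g/4$, the first equals
$\int|\tD\psi|^2-\frac14\int\Sc_g|\psi|^2$.
\end{proof}

Finally, we record the textbook formulas for a conformal change
$\hg=e^{2h}g$. Unmarked operators and norms refer to $g$. One has
(see \cite[Theorem~1.159]{Besse})
\begin{align}
    e^{2h}\Sc_{\hg}&=\Sc_g-2(n-1)\Delta h-(n-1)(n-2)|\nabla h|^2,
    \label{eq:confSc}\\
    e^{2h}\Delta_{\hg}\varphi
    &=\Delta\varphi+(n-2)\langle\nabla h,\nabla\varphi\rangle,
    \label{eq:confLap}\\
    e^{4h}|W_{\hg}|_{\hg}^2&=|W_g|^2\qquad(n\geq4),
    \label{eq:confW}
\end{align}
where $W$ is the Weyl tensor. Under the usual isometric identification of the
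two spinor bundles, the spinor connection of $\hg$ is
$\widehat\nabla_X=\nabla_X-\frac12c(X)c(\nabla h)-\frac12X(h)$
(see \cite{Hijazi} or \cite[Chapter~II, \S5]{LM}). Comparison with
\eqref{eq:connection} gives
\begin{equation}\label{eq:confSpin}
    \widehat\nabla\bigl(e^{-(n-1)h/2}\psi\bigr)=e^{-(n-1)h/2}\,\nabla^h\psi .
\end{equation}

\section{Proof of rigidity}\label{sec:proof}

Assume the hypotheses of Theorem~\ref{thm:analytic}, so that $s\geq0$. After
passing to a double cover, we may assume that $M$ is oriented. The spin
structure of the simply connected manifold $\tM$ is unique. Hence each
$\gamma\in\Gamma$ lifts to an isometry of the spinor bundle that respects
$\nabla$ and $c$. We choose one lift for each $\gamma$ and use it to pull back
spinors. The lifts need not form a group action, so $M$ need not be spin.

Fix a bounded connected open set $\Omega\subset\tM$, with smooth boundary, that
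projects \emph{onto} $M$. Since $\Gamma$ acts properly, there is an integer $N$
such that every point of $\tM$ lies in $\gamma\Omega$ for at least one and at
most $N$ elements $\gamma\in\Gamma$.

\subsection{A parallel spinor on a bounded domain}

\begin{lemma}\label{lemma:limit}
There exist a smooth solution $h$ of \eqref{eq:f} and a nowhere vanishing
smooth spinor $\sigma$ on $\Omega$ with $\nabla^h\sigma=0$. Moreover,
$\Sc_g\equiv-n(n-1)$.
\end{lemma}

\begin{proof}
Zero is in the spectrum of $\tD$, and $\tD$ is essentially self-adjoint on
compactly supported smooth spinors (see \cite[Theorem~II.5.7]{LM}). So there
are such spinors $\psi_j$ with $\|\psi_j\|_{L^2}=1$ and
$\|\tD\psi_j\|_{L^2}\to0$. Let $f$ be given by Proposition~\ref{prop:f}, and
set
\[
    E_j=|\nabla^f\psi_j|^2+s|\psi_j|^2\geq0 .
\]
As $\nabla f$ is bounded, \eqref{eq:identity} shows that
$\varepsilon_j:=\int_{\tM}E_j\to0$. By the choice of $N$,
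\[
    \sum_{\gamma\in\Gamma}\int_{\gamma\Omega}E_j
    \leq N\varepsilon_j
    \leq N\varepsilon_j\sum_{\gamma\in\Gamma}\int_{\gamma\Omega}|\psi_j|^2 .
\]
Hence there is $\gamma_j\in\Gamma$ such that $\psi_j\not\equiv0$ on
$\gamma_j\Omega$ and
$\int_{\gamma_j\Omega}E_j\leq N\varepsilon_j\int_{\gamma_j\Omega}|\psi_j|^2$.
Let $\sigma_j$ be $\gamma_j^*\psi_j$, rescaled to have norm one in
$L^2(\Omega)$, and let $h_j=f_{\gamma_j}$. Since $s$ is $\Gamma$-invariant,
\begin{equation}\label{eq:small}
    \int_\Omega\Bigl(|\nabla^{h_j}\sigma_j|^2+s|\sigma_j|^2\Bigr)
    \leq N\varepsilon_j\longrightarrow0 .
\end{equation}

By Proposition~\ref{prop:f} and the Arzel\`a--Ascoli theorem, a subsequence of
$h_j$ converges smoothly on compact sets to a solution $h$ of \eqref{eq:f}. The
zeroth order operators $\nabla^{h_j}-\nabla$ then converge uniformly on
$\Omega$, so \eqref{eq:small} bounds $\sigma_j$ in $H^1(\Omega)$. By Rellich's
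theorem, a further subsequence converges weakly in $H^1(\Omega)$ and strongly
in $L^2(\Omega)$. Its limit $\sigma$ satisfies
\[
    \int_\Omega|\sigma|^2=1,\qquad
    \nabla^h\sigma=0,\qquad
    \int_\Omega s|\sigma|^2=0 .
\]
The middle equation expresses $\nabla\sigma$ as a smooth bundle map applied to
$\sigma$. Thus $\sigma\in H^k_{\mathrm{loc}}$ for every $k$, and $\sigma$ is
smooth. Along any curve the same equation is a linear ordinary differential
equation. As $\Omega$ is connected and $\sigma\not\equiv0$, it follows that
$\sigma$ has no zeros. The last equation now gives $s=0$ on $\Omega$, and hence
on $M$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Take $h$ and $\sigma$ from Lemma~\ref{lemma:limit}, and define on $\Omega$
\[
    y=e^h,\qquad \hg=y^2g .
\]
We show that $\hg$ and $y$ are locally the Euclidean metric and the height
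function of the upper half-space model.

\smallskip
\emph{Step 1: $\hg$ is Ricci-flat.}
By \eqref{eq:confSpin}, the nowhere vanishing spinor $y^{-(n-1)/2}\sigma$ is
parallel for $\hg$. A metric with a nonzero parallel spinor is Ricci-flat, by
the pointwise Ricci identity for spinors (see \cite[Corollary~2.8]{BHMMM}).

\smallskip
\emph{Step 2: $dy$ is parallel and of unit length for $\hg$.}
Insert $\Sc_{\hg}=0$, $\Sc_g=-n(n-1)$ and \eqref{eq:f} into \eqref{eq:confSc}:
\begin{align*}
    0&=-n(n-1)+(n-1)^2\bigl(1+|\nabla h|^2\bigr)-(n-1)(n-2)|\nabla h|^2\\
     &=(n-1)\bigl(|\nabla h|^2-1\bigr).
\end{align*}
So $|\nabla h|=1$, and \eqref{eq:f} becomes $\Delta h=-(n-1)$. With
\eqref{eq:confLap}, this yields
\[
    |dy|_{\hg}=|\nabla h|=1,\qquad
    \Delta_{\hg}y=e^{-h}\bigl(\Delta h+(n-1)|\nabla h|^2\bigr)=0 .
\]
The Bochner formula for the Ricci-flat metric $\hg$ therefore reads
\[
    0=\tfrac12\Delta_{\hg}|dy|_{\hg}^2=|\widehat\nabla dy|_{\hg}^2 .
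\]

\smallskip
\emph{Step 3: $\hg$ is flat.}
For $n\leq3$ this follows from Step~1, so let $n\geq4$. The $\hg$-gradient
$\xi$ of $y$ is parallel, hence a Killing field of $\hg$, and so
$\xi\bigl(|W_{\hg}|^2_{\hg}\bigr)=0$. Also $\xi(y)=1$. Differentiating
\eqref{eq:confW}, which says $|W_g|^2=y^4|W_{\hg}|^2_{\hg}$, we get
\[
    \xi\bigl(|W_g|^2\bigr)=\frac4y\,|W_g|^2\qquad\text{on }\Omega .
\]
The function $|W_g|^2$ is lifted from the closed manifold $M$, and the open set
$\Omega$ projects onto $M$. So $|W_g|^2$ attains its maximum at a point of
$\Omega$. The left side vanishes at that point, and hence the maximum is zero.
Thus $W_{\hg}=0$. Together with $\Ric_{\hg}=0$, this shows that $\hg$ is flat.

\smallskip
By Steps~2 and~3, near any point of $\Omega$ we can complete $dy$ to a
$\hg$-parallel orthonormal coframe $dx_1,\dots,dx_{n-1},dy$. In these
coordinates
\[
    g=\frac{dx_1^2+\dots+dx_{n-1}^2+dy^2}{y^2}.
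\]
Hence $g$ has sectional curvature $-1$ on $\Omega$, and therefore on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
By Proposition~\ref{prop:zero}, the hypotheses of Theorem~\ref{thm:analytic}
are satisfied.
\end{proof}

\end{document}
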